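# Stabilizing the elliptic terms of the metaplectic trace formula by stationary phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** W.-W. Li expressed the elliptic semisimple part of the trace formula for the metaplectic covering of $\mathrm{Sp}(2n)$ through stable orbital integrals on the groups $\mathrm{SO}(2n'+1)\times\mathrm{SO}(2n''+1)$. We give a shorter proof of this theorem from the same starting point, the transfer of regular orbital integrals. The singular orbital integrals are extracted from the regular ones by one Gaussian integral, in the same way over every local field. The global step reduces to Weil's reciprocity law and the Hasse principle for hermitian forms.

MSC (2020): **11F72**, 11F27, 22E35.

## 1 Introduction

Let $F$ be a number field with adèle ring $\mathbb A$. The geometric side of the trace formula is indexed by rational conjugacy classes, whereas different groups can only be compared through their classes over $\bar F$. Stabilization removes this mismatch. For connected reductive groups, granting transfer, it was carried out by Langlands [Lan83] for the regular elliptic terms, by Kottwitz [Ko86] for all elliptic terms, and by Labesse [Lab04] in the twisted case.

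Let $G=\mathrm{Sp}(W)$ with $\dim W=2n\ge2$, and let $\tilde G$ be Weil's eightfold covering of $G(\mathbb A)$. After work of Adams [Ad98] and Renard [Re99] over $\mathbb R$, Li [Li11] attached to each ordered pair $(n',n'')$ with $n'+n''=n$ the split endoscopic group $H=\mathrm{SO}(2n'+1)\times\mathrm{SO}(2n''+1)$. He defined transfer factors, and proved the transfer of regular orbital integrals and the fundamental lemma. Our aim is a new proof of the main theorem of [Li15], which is Theorem 5.2 below:
$$
T^{\tilde G}_{\rm ell}(f)=\sum_{n'+n''=n}\iota(\tilde G,H)\,ST^H_{\rm equi,ell}(f^H).\tag{1.1}
$$
Here all adelic groups carry Tamagawa measures, $\tau$ is the Tamagawa number, and

- $f$ is an anti-genuine test function on $\tilde G$, and $f^H$ is any transfer of $f$;
- $T^{\tilde G}_{\rm ell}(f)=\sum_\delta\tau(G_\delta)J_{\tilde G}(\delta,f)$, summed over all elliptic semisimple classes of $G(F)$;
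- $ST^H_{\rm equi,ell}(f^H)=\tau(H)\sum_\gamma S_H(\gamma,f^H)$, summed over the elliptic equi-singular stable classes of $H(F)$;
- $\iota(\tilde G,H)=\tau(H)^{-1}$, which is $\frac14$ if $n',n''\geq1$ and $\frac12$ otherwise.

The difficulty is that $f^H$ is defined by regular orbital integrals, while (1.1) contains singular ones. In [Li15] one descends to the centralizers and compares $\mathrm{Sp}(2m)$ with $\mathrm{SO}(2m+1)$ three times. Harish-Chandra's limit formula is used over $\mathbb R$ and over $\mathbb C$, and Rogawski's formula for a Shalika germ over $p$-adic fields. The resulting constants are reconciled through Gross's motives. Germs remain a standard tool for such identities; see for instance [Ta26, §9.5]. The later stabilization of the whole trace formula [Li21] proceeds by descent to results of Arthur and Mœglin–Waldspurger, and is much longer.

Our proof has three steps.

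1. *Transfer factors.* We rewrite the elementary part $\Delta_0$ of Li's factor as the Weil index of a quadratic form that stays non-degenerate at equi-singular points. This extends the factor to those points, together with its product formula.
2. *Equi-singular transfer.* Transfer says that two measures, on $G$ and on $H$, have the same image in the space of characteristic polynomials. We integrate both against $\psi(\frac12\lambda^2\operatorname{tr}\ell(x)^2)$, where the Laurent polynomial $\ell$ has simple zeros at the eigenvalues under study. Near those eigenvalues, the critical set of the phase is exactly the singular stable class. Letting $|\lambda|\to\infty$ gives the singular identity, with Weil indices as signs.
3. *Pre-stabilization.* This is Landherr's Hasse principle, followed by the expansion of a product $\prod_i(1+\kappa_i)$.

Thus we use no germ expansions, discrete series or motives. We also dispense with the descent of transfer factors, stable conjugacy on the covering, and abelianized cohomology. From [Li15] we take only the statement and its definitions.

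Several of the ideas have precedents.

- Recovering the value of a function at a point from integrals against functions of a quadratic form underlies the early proofs of the real limit formula [GG55, HC57].
- Stable orbital integrals are viewed as push-forward measures in [FLN10].
- Weil indices enter endoscopy in Waldspurger's work on Fourier transforms [Wa97]. Kazhdan and Polishchuk [KP01] use stationary phase to compute such signs for inner forms.
- For the Killing form, the link between Kottwitz signs and Hasse invariants (Lemma 3.1) is due to Gan [Ga98]; see also Morales [Mo98].
- Step 3 is a concrete case of the scheme of [Lan83, Ko86].

What we add is the phase in step 2, its application to singular transfer, and the quadratic form in step 1.

### Organization of this article

Section 2 recalls the definitions, and §3 collects facts on Weil indices and measures. In §4 we extend the transfer factor and state the local theorem. We deduce (1.1) from it in §5, and prove it in §6.

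### Conventions

Fields have characteristic zero. Quadratic and hermitian forms are non-degenerate, and quadratic forms are viewed as symmetric bilinear forms. Absolute values of local fields are normalized. Over a non-archimedean field, "smooth" means locally constant. The Hilbert symbol $(\cdot,\cdot)_E$ of an étale algebra is the product of those of its factors.

For a semisimple element $x$ of a reductive group $L$, we write $L_x$ for its connected centralizer, $\mathfrak l_x$ for the Lie algebra of $L_x$, and $D^L(x)=\det(1-\operatorname{Ad}x\mid\mathfrak l/\mathfrak l_x)$. Stable conjugacy means conjugacy over $\bar F$.

We fix a non-trivial additive character $\psi$ of $F$ in the local case, and of $\mathbb A/F$ in the global case. A family of numbers $(z_v)$ indexed by the places *satisfies the product formula* if $z_v=1$ for almost all $v$ and $\prod_vz_v=1$.

## 2 Review of endoscopy

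### 2.1 Metaplectic groups

We follow [Li11, §2]. For $F$ local, $\tilde G=\widetilde{\mathrm{Sp}}(W)$ is a central extension of $G(F)$ by $\mu_8$. The image of $\tilde x$ is written $x$. Two elements commute whenever their images do. A function is *genuine* if $f(\varepsilon\tilde x)=\varepsilon f(\tilde x)$ for $\varepsilon\in\mu_8$, and *anti-genuine* if $f(\varepsilon\tilde x)=\varepsilon^{-1}f(\tilde x)$.

An orthogonal decomposition $W=W_1\oplus W_2$ gives a homomorphism $\widetilde{\mathrm{Sp}}(W_1)\times\widetilde{\mathrm{Sp}}(W_2)\to\widetilde{\mathrm{Sp}}(W)$, written $(\tilde x_1,\tilde x_2)\mapsto\tilde x_1\tilde x_2$. The element $-1$ has a canonical central lift, again written $-1$, which acts by $+1$ and $-1$ on the even and odd Weil representations.

For $F$ global, $\tilde G$ is a quotient of the restricted product of the local coverings, and it splits uniquely over $G(F)$. For $\delta\in G(F)$, we denote by $(\tilde\delta_v)$ a family representing its lift. This splitting is compatible with orthogonal decompositions and with $-1$.

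Let $F$ be local again. Let $\Theta$ be the character of the Weil representation, and put $\theta=\Theta/|\Theta|$. If $\det(x^2-1)\ne0$, the *Cayley form* of $x$ is the quadratic form
$$
q_x(\xi,\zeta)=\pm2\,\langle(x-1)(x+1)^{-1}\xi\mid\zeta\rangle
$$
on $W$. The sign is universal. It depends on the conventions for the Weil representation and will play no role. The Weil index $\gamma_\psi$ is recalled in §3.1.

**Proposition 2.1** ([Li11, §4], after Maktouf and Thomas).

1. *The function $\theta$ is defined and locally constant where $\det(x-1)\neq0$. It is genuine, it is invariant under isomorphisms of symplectic spaces, and $\theta(\tilde x_1\tilde x_2)=\theta(\tilde x_1)\theta(\tilde x_2)$.*
2. *If $\det(x^2-1)\ne0$, then $\theta(\tilde x)=\gamma_\psi(q_x)\,\theta(-\tilde x)$.*
3. *If $F$ is global, $\delta\in G(F)$ and $\det(\delta-1)\neq0$, then $(\theta(\tilde\delta_v))_v$ satisfies the product formula.*

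We recall how these facts follow from the character formula. Fix a Lagrangian $\Lambda\subset W$. The Schrödinger model identifies $\tilde G$, as a set, with $G(F)\times\mu_8$. In it $-(x,\varepsilon)=(-x,\varepsilon)$, and the lift of a rational element $\delta$ is $((\delta,1))_v$. By [Th08, Proposition 1.1 and Theorem 2A], $\theta$ is locally constant and
$$
\theta(x,\varepsilon)=\varepsilon\,\gamma_\psi\big(\mathrm M(\mathrm{gr}_x,\mathrm{gr}_1,\Lambda\oplus\Lambda)\big).
$$
Here $\mathrm{gr}_x$ is the graph of $x$ in the doubled symplectic space, and $\mathrm M$ is the Maslov index, with values in the Witt group. The rest of (1) follows from the invariance and additivity of $\mathrm M$, and (3) is Weil's reciprocity law.

For (2), the automorphism $(1,-1)$ of the doubled space and the cocycle relation for $\mathrm M$ show that $\theta(\tilde x)/\theta(-\tilde x)$ is the Weil index of
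$$
\mathrm M(\mathrm{gr}_x,\mathrm{gr}_1,\mathrm{gr}_{-1})-\mathrm M(\mathrm{gr}_1,\mathrm{gr}_{-1},\Lambda\oplus\Lambda).
$$
The second term vanishes because $\Lambda\oplus\Lambda$ is the sum of its intersections with $\mathrm{gr}_{\pm1}$. Projecting $\mathrm{gr}_x$ to $\mathrm{gr}_{\pm1}$ represents the first term by $\pm\frac12\langle(x-1)\xi\mid(x+1)\zeta\rangle$, which is isometric to $q_x$.

### 2.2 Endoscopic groups and characteristic polynomials

Let $H=\mathrm{SO}(V')\times\mathrm{SO}(V'')$ be split, with $\dim V'=2n'+1$ and $\dim V''=2n''+1$. The letter $L$ stands for $G$ or $H$, and accordingly $V$ stands for $W$ or $V'\oplus V''$. Put
$$
\hat x=x\quad(x\in G),\qquad \hat x=x'\oplus(-x'')\quad(x=(x',x'')\in H).
$$
The eigenvalues of $\hat x$ are $a_1^{\pm1},\dots,a_n^{\pm1}$, together with $1$ and $-1$ if $L=H$. In that case we number them so that $a_1,\dots,a_{n'}$ come from $V'$. Set $b_j=a_j+a_j^{-1}$ and
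$$
\chi(x)=\prod_{j=1}^n(T-b_j)\in\mathcal A_n,
$$
where $\mathcal A_n$ is the affine space of monic polynomials of degree $n$. Semisimple elements $\gamma\in H(F)$ and $\delta\in G(F)$ *correspond* if $\chi(\gamma)=\chi(\delta)$.

For $x\in H$, splitting the product at $n'$ gives a pair $c(x)=(p',p'')\in\mathcal A_{n'}\times\mathcal A_{n''}$ with $p'p''=\chi(x)$. Define a polynomial function of $c=(p',p'')$ by
$$
R(c)=\prod_{j\le n'}(2+b_j)\ \prod_{k>n'}(2-b_k)\prod_{j\le n'<k}(b_j-b_k)^2 .
$$
We call $c$ *equi-singular* if $R(c)\ne0$, and we call a semisimple $\gamma\in H(F)$ equi-singular if $c(\gamma)$ is. This means that neither $\gamma'$ nor $\gamma''$ has the eigenvalue $-1$, and that $\gamma'$ and $-\gamma''$ have no common eigenvalue. It is the notion used in [Li15].

A polynomial $p\in\mathcal A_n(F)$ is *regular* if it is separable and $p(\pm2)\ne0$. An element $\gamma$ is *$G$-regular* if $\chi(\gamma)$ is regular. Such elements are equi-singular.

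### 2.3 Semisimple classes

Factor $p\in\mathcal A_n(F)$ as
$$
p=(T-2)^{m_+}(T+2)^{m_-}\prod_{i\in I}r_i^{m_i},\tag{2.1}
$$
where the $r_i\neq T\pm2$ are distinct monic irreducible polynomials and $m_i\ge1$. Put $E_i=F[T]/(r_i)$ and $K_i=E_i[z]/(z^2-Tz+1)$. The latter is a quadratic étale $E_i$-algebra of discriminant $T^2-4$.

Let $k\supset F$ be a field, and let $\delta\in G(k)$ be semisimple with $\chi(\delta)=p$. Then $W\otimes k$ is the orthogonal sum of $W_\pm=\ker(\delta\mp1)$ and the spaces $W_i=\ker r_i(\delta+\delta^{-1})$. Write $\delta_\pm,\delta_i$ for the restrictions of $\delta$.

With $z$ acting by $\delta_i$, the space $W_i$ is free of rank $m_i$ over $K_i\otimes k$. The form $q_{\delta_i}$ is $\delta_i$-invariant, so
$$
q_{\delta_i}=\operatorname{Tr}h_i(\delta)
$$
for a unique hermitian form $h_i(\delta)$, the trace being taken down to $k$. Given $\delta_i$, the Cayley form and the symplectic form determine each other, and symplectic spaces are classified by their dimension. We obtain the usual parametrization [Li11, §3]:

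> The map $\delta\mapsto(h_i(\delta))_{i\in I}$ is a bijection from the semisimple classes of $G(k)$ above $p$ onto the families of isometry classes of hermitian forms of ranks $m_i$ over the algebras $K_i\otimes k$.

If $\gamma$ is equi-singular and $\chi(\gamma)=p$, decompose $V$ under $\hat\gamma$ in the same way. Each summand lies in $V'$ or in $V''$. The full centralizers of $\delta$ and $\gamma$ are therefore the connected groups
$$
G_\delta=\mathrm{Sp}(W_+)\times\mathrm{Sp}(W_-)\times\prod_i\mathrm U(h_i(\delta)),\qquad
H_\gamma=\mathrm{SO}(V_+)\times\mathrm{SO}(V_-)\times\prod_i\mathrm U(h_i').\tag{2.2}
$$
Here $\dim W_\pm=2m_\pm$, $\dim V_\pm=2m_\pm+1$, and $h_i'$ is another hermitian form of rank $m_i$. Restrictions of scalars are understood. For $k=F$, each of $\delta$ and $\gamma$ is elliptic exactly when all the $K_i$ are fields. We then call $p$ *elliptic*.

Let $\Gamma_G(p)$ and $\Gamma_H(c)$ be the sets of semisimple conjugacy classes of $G(F)$ and $H(F)$ with invariants $p$ and $c$. They are finite if $F$ is local.

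**Lemma 2.2.** *Every equi-singular pair $c$ over $F$ is the invariant of exactly one semisimple stable class in $H(F)$.*

*Proof.* In an odd special orthogonal group over $\bar F$, a semisimple class is determined by its eigenvalues. This gives uniqueness.

For existence, put $s_j=(a_j-1)/(a_j+1)$ for $j\le n'$. Then $s_j^2=(b_j-2)/(b_j+2)\ne1$, and $Z\prod_j(Z^2-s_j^2)$ lies in $F[Z]$. For a split semisimple Lie algebra, the adjoint quotient map has a section over $F$ (Kostant; see [Ko99, §2.4]). So this polynomial is the characteristic polynomial of a rational $Y\in\mathfrak{so}(V')$, which we may replace by its semisimple part. Take $\gamma'=(1+Y)(1-Y)^{-1}$. Construct $\gamma''$ in the same way from the $-a_k$ with $k>n'$. ∎

### 2.4 Transfer

Let $F$ be local, and fix Haar measures on $G(F)$ and $H(F)$. Given a measure on the centralizer of a semisimple element $x$, put
$$
J_L(x,h)=|D^L(x)|^{1/2}\int_{L_x(F)\backslash L(F)}h(g^{-1}xg)\,dg .
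$$
The same formula defines $J_{\tilde G}(\tilde\delta,f)$. For equi-singular $\gamma$, the stable orbital integral is
$$
S_H(\gamma,f^H)=\sum_{\eta\in\Gamma_H(c(\gamma))}e(H_\eta)\,J_H(\eta,f^H).
$$
Here $e$ is the Kottwitz sign, and the measures on the $H_\eta(F)$ correspond under inner twisting.

Let $\gamma$ be $G$-regular with $c(\gamma)=(p',p'')$, and let $\delta$ correspond to $\gamma$. Write $\tilde\delta=\tilde\delta'\tilde\delta''$ according to the decomposition $W=\ker p'(\delta+\delta^{-1})\oplus\ker p''(\delta+\delta^{-1})$. The transfer factor of [Li11, §5.3] is
$$
\Delta(\gamma,\tilde\delta)=\Delta_0\cdot\theta(-\tilde\delta')\,\theta(\tilde\delta''),\qquad
\Delta_0=\operatorname{sgn}_{K''/E''}\big(P'(\delta'')(-\delta'')^{-n'}\det(\delta'+1)\big).
$$
In this formula $P'$ is the characteristic polynomial of $\delta'$, $K''=F[\delta'']$, $E''=F[\delta''+\delta''^{-1}]=F[T]/(p'')$, and $\operatorname{sgn}$ is the norm residue character. Since $P'(z)=z^{n'}p'(z+z^{-1})$ and $\det(\delta'+1)=(-1)^{n'}p'(-2)$, we have
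$$
\Delta_0=(T^2-4,\,u)_{E''},\qquad u=p'(-2)\,p'(T).\tag{2.3}
$$

A function $f^H\in C_c^\infty(H(F))$ is a *transfer* of an anti-genuine $f\in C_c^\infty(\tilde G)$ if
$$
\sum_{\delta\in\Gamma_G(\chi(\gamma))}\Delta(\gamma,\tilde\delta)\,J_{\tilde G}(\tilde\delta,f)=S_H(\gamma,f^H)\tag{2.4}
$$
for all $G$-regular $\gamma$. The isomorphic tori $G_\delta$ and $H_\gamma$ are given matching measures.

By [Li11], transfers exist. Over a number field, at almost all places, the unit of the anti-genuine spherical Hecke algebra transfers to the characteristic function of $H(\mathfrak o_v)$. This defines adelic transfers $f^H=\prod_vf_v^H$ of $f=\prod_vf_v$.

## 3 Weil indices and measures

### 3.1 The Weil index

Let $F$ be local, and let $q$ be a quadratic form on a space of dimension $d$. Use the Fourier transform and the self-dual measure attached to $\psi(q(X,Y))$. The Weil index is defined by
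$$
\int g(X)\,\psi(\tfrac12q(X,X))\,dX=\gamma_\psi(q)\int\hat g(Y)\,\psi(-\tfrac12q(Y,Y))\,dY
$$
for Schwartz–Bruhat functions $g$. Apply this to $g(X/\lambda)$. After a change of variable, the right side becomes $\gamma_\psi(q)\int\hat g(Y)\psi(-\frac12\lambda^{-2}q(Y,Y))\,dY$. Dominated convergence gives
$$
\lim_{|\lambda|\to\infty}|\lambda|^d\int g(X)\,\psi(\tfrac12\lambda^2q(X,X))\,dX=\gamma_\psi(q)\,g(0).\tag{3.1}
$$

We use the following standard properties [We64]; see also [Th08, §3].

- The map $\gamma_\psi$ is a character of the Witt group.
- For two forms of equal dimension and discriminant, the quotient of the Weil indices is the quotient of the Hasse invariants.
- For a form $q$ over a number field, $(\gamma_{\psi_v}(q))_v$ satisfies the product formula.
- For an étale $F$-algebra $E$ and $s,\alpha,\beta\in E^\times$,
$$
\gamma_\psi\big(\operatorname{Tr}_{E/F}\,s\langle1,-\alpha,-\beta,\alpha\beta\rangle\big)=(\alpha,\beta)_E .\tag{3.2}
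$$
This is Weil's formula for the norm form of a quaternion algebra, applied to the character $\psi(\operatorname{Tr}_{E/F}(s\,\cdot))$.

The hermitian form $\langle\beta\rangle$ over $E[\sqrt\alpha]$ has trace $\operatorname{Tr}_{E/F}\,2\beta\langle1,-\alpha\rangle$. Hence, by diagonalization and (3.2), two hermitian forms $h,h_0$ of equal rank over $E[\sqrt\alpha]$ satisfy
$$
\gamma_\psi(\operatorname{Tr}h)=(\alpha,\det h/\det h_0)_E\ \gamma_\psi(\operatorname{Tr}h_0).\tag{3.3}
$$

### 3.2 The Kottwitz sign

The trace form $\operatorname{tr}(XY\mid V)$ is non-degenerate on $\mathfrak l$, hence also on $\mathfrak l_\eta$ for semisimple $\eta\in L(F)$. For $F$ local, let
$$
w(\eta)=\gamma_\psi(\mathfrak l_\eta,\operatorname{tr}).
$$

**Lemma 3.1.** *If $\gamma,\eta\in H(F)$ are equi-singular and stably conjugate, then $w(\eta)e(H_\eta)=w(\gamma)e(H_\gamma)$.*

*Proof.* Let $M$ be the quasi-split inner form of $H_\gamma$. The trace form is invariant, so an inner twist carries it to an $F$-rational form $q$ on $\mathfrak m$. The centralizers are connected, so conjugating $\eta$ to $\gamma$ over $\bar F$ is an inner twist, and it preserves trace forms. Thus $H_\eta$ with its trace form is the twist of $(M,q)$ by some $\zeta\in H^1(F,M_{\rm ad})$. It suffices to prove $w(\eta)=e(H_\eta)\gamma_\psi(q)$, since this applies to $\eta=\gamma$ as well.

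Let $Z$ be the centre of $M_{\rm sc}$, and let $\rho$ be half the sum of the positive roots. By definition [Ko83], $e(H_\eta)$ is the image of $\zeta$ under
$$
H^1(F,M_{\rm ad})\to H^2(F,Z)\xrightarrow{\ \rho\ }H^2(F,\mu_2)\subset\{\pm1\}.
$$
The adjoint action $M_{\rm ad}\to\mathrm{SO}(q)$ lifts to $M_{\rm sc}\to\mathrm{Spin}(q)$. The weights of $M_{\rm sc}$ in the spin representation are the $\frac12\sum_{\alpha>0}\pm\alpha$, so the lift restricts to $\rho\colon Z\to\mu_2$. Therefore $e(H_\eta)$ is also the image of $\zeta$ under
$$
H^1(F,M_{\rm ad})\to H^1(F,\mathrm{SO}(q))\to H^2(F,\mu_2).
$$
The middle set classifies the forms with the dimension and discriminant of $q$. By Springer's formula [Se97, III.3.2], the last arrow sends such a form to the quotient of its Hasse invariant by that of $q$. By §3.1 this quotient is $w(\eta)/\gamma_\psi(q)$. ∎

### 3.3 Measures

For $F$ local, the *self-dual measure* on $L_\eta(F)$ is the Haar measure whose density at $1$ is self-dual for $\psi(\operatorname{tr}XY)$. Conjugation over $\bar F$ preserves the trace form. So within a stable class these measures correspond under inner twisting.

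**Lemma 3.2.** *Let $F$ be global and $p$ elliptic. There are constants $l_v>0$, depending only on $p$, with the following property. For every $F$-group $M$ as in (2.2), the Tamagawa measure of $M(\mathbb A)$ is the product over $v$ of $l_v$ times the self-dual measure.*

*Proof.* Let $\omega$ be a non-zero rational invariant volume form on $M$. The self-dual measure at $v$ is $|g|_v^{1/2}|\omega|_v$, where $g\in F^\times$ is a Gram determinant and $|\omega|_v$ is formed with the self-dual measure of $F_v$. We have $\prod_v|g|_v=1$, and the self-dual measure gives $\mathbb A/F$ volume $1$.

It remains to insert the convergence factors and their normalizing constant. These are defined by the Artin $L$-function of the character module of $M$. By (2.2), that function is $\prod_i\mathrm L(s,\operatorname{sgn}_{K_i/E_i})$, which depends only on $p$. ∎

We also need the classical Tamagawa numbers [We82, On66]. They are $1$ for symplectic groups, $2$ for unitary groups relative to a quadratic field extension, and $2$ for $\mathrm{SO}(2m+1)$ with $m\ge1$. They are unchanged by restriction of scalars. This gives the values of $\iota(\tilde G,H)$ stated in the introduction, and
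$$
\tau(G_\delta)=2^{|I|}\qquad(\delta\in\Gamma_G(p),\ p\text{ elliptic}).\tag{3.4}
$$

## 4 Equi-singular transfer: the statements

### 4.1 Transfer factors

Let $B\in F[T]$ be monic of degree $m$, and let $A$ be prime to $B$. Let $[A;B]$ be the form on $F[T]/(B)$ that sends $(g,h)$ to the coefficient of $T^{m-1}$ in the remainder of $Agh$ modulo $B$.

This form is non-degenerate. Indeed $A$ is a unit modulo $B$, and the matrix of $[1;B]$ in the monomial basis is anti-triangular with ones on the antidiagonal. If $B$ is separable, Euler's formula gives
$$
[A;B]=\operatorname{Tr}\Big\langle\frac{A}{dB/dT}\Big\rangle.\tag{4.1}
$$

Let $c=(p',p'')$ be equi-singular, and put $u=p'(-2)p'$. Both $u$ and $T-2$ are prime to $(T+2)p''$. We may therefore define the quadratic form
$$
Q_c=[1;p'']\oplus[-u;p'']\oplus[2-T;(T+2)p'']\oplus[(T-2)u;(T+2)p''].
$$
This definition makes sense over local and global fields alike.

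Now let $F$ be local. Let $x\in G(F)$ satisfy $\chi(x)=p'p''$; it need not be semisimple. Since $p'$ and $p''$ are coprime and $x+x^{-1}$ is self-adjoint, there is an orthogonal decomposition
$$
W=\ker p'(x+x^{-1})\oplus\ker p''(x+x^{-1}).
$$
Write $\tilde x=\tilde x'\tilde x''$ accordingly. As $p'(-2)p''(2)\ne0$, neither $-x'$ nor $x''$ has the eigenvalue $1$. Define
$$
\Delta(c,\tilde x)=\gamma_\psi(Q_c)\,\theta(-\tilde x')\,\theta(\tilde x'').\tag{4.2}
$$

**Proposition 4.1.** *The function $\Delta(c,\tilde x)$ is genuine and conjugation invariant in $\tilde x$, and locally constant in the pair $(c,\tilde x)$. For $G$-regular $\gamma$, it satisfies $\Delta(c(\gamma),\tilde\delta)=\Delta(\gamma,\tilde\delta)$.*

*Proof.* The first two properties follow from Proposition 2.1(1).

The Gram matrix of $Q_c$ depends polynomially on $c$, and a form close to a non-degenerate one is isometric to it. So $\gamma_\psi(Q_c)$ is locally constant. By Bézout's identity, the decomposition of $W$ varies continuously with $(c,x)$. Nearby orthogonal decompositions are conjugate by elements of $G(F)$ close to $1$, so we may assume the decomposition fixed. The lifts $\tilde x',\tilde x''$ can then be chosen continuously near a given point, and Proposition 2.1(1) gives local constancy.

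Finally, suppose that $p'p''$ is regular. Then $(T+2)p''$ is separable, and we apply (4.1) to the four summands of $Q_c$. The root $T=-2$ contributes a multiple of $\langle1,-u(-2)\rangle$, which is hyperbolic because $u(-2)=p'(-2)^2$. The rest is
$$
\operatorname{Tr}_{E''/F}\ \frac1{dp''/dT}\,\langle1,-u,-\alpha,\alpha u\rangle,\qquad\alpha=\frac{T-2}{T+2}.
$$
Since $\alpha$ equals $T^2-4$ modulo squares, (3.2) and (2.3) give $\gamma_\psi(Q_c)=\Delta_0$. ∎

### 4.2 The local theorem

**Theorem 4.2.** *Let $F$ be local, and let $f^H$ be a transfer of $f$. Let $c=(p',p'')$ be equi-singular. Put $p=p'p''$ and $t=m_++m_-$, in the notation of (2.1). With self-dual measures on the centralizers,*
$$
\sum_{\delta\in\Gamma_G(p)}w(\delta)\,\Delta(c,\tilde\delta)\,J_{\tilde G}(\tilde\delta,f)=|2|^t\sum_{\eta\in\Gamma_H(c)}w(\eta)\,J_H(\eta,f^H).
$$

The proof is given in §6. By Lemma 3.1, for any $\gamma\in\Gamma_H(c)$ the right side equals
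$$
|2|^t\,w(\gamma)\,e(H_\gamma)\,S_H(\gamma,f^H).\tag{4.3}
$$
The identity persists if the measures on all the centralizers are multiplied by one constant.

*Remark 4.3.* The local theorem of [Li15] has the constant $|2|^{-t}$ because it is stated for Gross's measures. On Chevalley lattices, the Gram determinant of the trace form of $\mathfrak{so}(2m+1)$ is $\pm2^{4m}$ times that of $\mathfrak{sp}(2m)$, which accounts for the quotient $|2|^{2t}$. This comparison is not used below.

## 5 Stabilization of the elliptic terms

In this section $F$ is a number field, and $f=\prod_vf_v\in C_c^\infty(\tilde G)$ is anti-genuine. With Tamagawa measures throughout, the adelic integrals in (1.1) are
$$
J_{\tilde G}(\delta,f)=\int_{G_\delta(\mathbb A)\backslash G(\mathbb A)}f(g^{-1}\delta g)\,dg=\prod_vJ_{\tilde G}(\tilde\delta_v,f_v),\qquad S_H(\gamma,f^H)=\prod_vS_H(\gamma,f^H_v).
$$

Two standard finiteness facts justify the manipulations below. First, the image under $\chi$ of the support of $f$ or $f^H$ is compact in $\mathcal A_n(\mathbb A)$, so it contains only finitely many rational points. Second, let $x\in L(F)$ be semisimple with connected centralizer. For almost all $v$, the stable class of $x$ in $L(F_v)$ meets $L(\mathfrak o_v)$ exactly in the $L(\mathfrak o_v)$-orbit of $x$ [Ko86, Proposition 7.1].

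### 5.1 Pre-stabilization

Fix an elliptic $p\in\mathcal A_n(F)$, factored as in (2.1), and a class $\delta_0\in\Gamma_G(p)$. Let $\mathcal X$ be the set of families $\eta=(\eta_v)$ in which $\eta_v$ is a semisimple class of $G(F_v)$ above $p$, equal to the class of $\delta_0$ for almost all $v$. For $i\in I$ and $N\subset I$, put
$$
\kappa_i(\eta)=\prod_v\gamma_{\psi_v}\big(\operatorname{Tr}h_i(\eta_v)\big),\qquad\kappa_N=\prod_{i\in N}\kappa_i .
$$

**Lemma 5.1.** *For every finitely supported function $\phi$ on $\mathcal X$,*
$$
\sum_{\delta\in\Gamma_G(p)}\tau(G_\delta)\,\phi(\delta)=\sum_{N\subset I}\ \sum_{\eta\in\mathcal X}\kappa_N(\eta)\,\phi(\eta).
$$

*Proof.* Apply (3.3) with $h_0=h_i(\delta_0)$. The reciprocity laws of Weil and Hilbert give
$$
\kappa_i(\eta)=\prod_v\big(T^2-4,\ \det h_i(\eta_v)\big)_{E_i\otimes F_v}\in\{\pm1\}.
$$
Landherr's theorem [Sch85, Ch. 10, §6] says the following about a quadratic extension of number fields. A hermitian form is determined by its localizations. A family of local forms of a fixed positive rank, whose determinants are almost all norms, comes from a global form if and only if the norm residue symbols of these determinants have product $1$.

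By §2.3, localization therefore maps $\Gamma_G(p)$ bijectively onto the set of $\eta\in\mathcal X$ with $\kappa_i(\eta)=1$ for all $i$. The function $\sum_N\kappa_N=\prod_i(1+\kappa_i)$ equals $2^{|I|}$ on this set and vanishes elsewhere. We conclude by (3.4). ∎

### 5.2 Application of the transfer

**Theorem 5.2** (Li). *For each pair $(n',n'')$ with $n'+n''=n$, let $f^H=\prod_vf_v^H$ be a transfer of $f$ to $H=\mathrm{SO}(2n'+1)\times\mathrm{SO}(2n''+1)$. Then*
$$
T^{\tilde G}_{\rm ell}(f)=\sum_{n'+n''=n}\iota(\tilde G,H)\,ST^H_{\rm equi,ell}(f^H),\qquad\iota(\tilde G,H)=\tau(H)^{-1}.
$$

*Proof.* We group the terms on both sides according to their image $p$ under $\chi$, which is elliptic. As $(n',n'')$ varies, the equi-singular pairs with product $p$ are exactly
$$
c_N=\Big((T-2)^{m_+}\prod_{i\notin N}r_i^{m_i},\ \ (T+2)^{m_-}\prod_{i\in N}r_i^{m_i}\Big),\qquad N\subset I .
$$
By Lemma 2.2, each $c_N$ comes from a unique stable class $\gamma_N$ in the corresponding group $H=H_N$, and this class is elliptic. So we must prove
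$$
\sum_{\delta\in\Gamma_G(p)}\tau(G_\delta)\,J_{\tilde G}(\delta,f)=\sum_{N\subset I}S_{H_N}(\gamma_N,f^{H_N}).\tag{5.1}
$$
Give all local centralizers above $p$ the measures of Lemma 3.2.

Let $x\in G(F_v)$ be semisimple with $\chi(x)=p$. Write $\tilde x=\tilde x_+\tilde x_-\prod_i\tilde x_i$ according to the decomposition of §2.3, and put
$$
\vartheta(\tilde x)=\theta(-\tilde x_+)\,\theta(\tilde x_-)\prod_{i\in I}\theta(-\tilde x_i),\qquad
\phi_v(x)=w(x)\,\vartheta(\tilde x)\,J_{\tilde G}(\tilde x,f_v).
$$
The number $\phi_v(x)$ depends only on the conjugacy class of $x$. By (4.2) and Proposition 2.1(1) and (2),
$$
\Delta(c_N,\tilde x)=\gamma_{\psi_v}(Q_{c_N})\ \vartheta(\tilde x)\prod_{i\in N}\gamma_{\psi_v}\big(\operatorname{Tr}h_i(x)\big).
$$
Theorem 4.2 over $F_v$, in the form (4.3), now reads
$$
\gamma_{\psi_v}(Q_{c_N})\sum_{x}\phi_v(x)\prod_{i\in N}\gamma_{\psi_v}\big(\operatorname{Tr}h_i(x)\big)=|2|_v^t\ w_v(\gamma_N)\ e_v(H_{\gamma_N})\ S_H(\gamma_N,f_v^H),
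$$
where $x$ runs over the semisimple classes of $G(F_v)$ above $p$.

Each of the four families $\gamma_{\psi_v}(Q_{c_N})$, $|2|_v^t$, $w_v(\gamma_N)$ and $e_v(H_{\gamma_N})$ satisfies the product formula. The first and third are Weil indices of forms over $F$, and the last is treated in [Ko83]. Multiplying over $v$ gives
$$
S_H(\gamma_N,f^H)=\sum_{\eta\in\mathcal X}\kappa_N(\eta)\,\phi(\eta),\qquad\phi(\eta)=\prod_v\phi_v(\eta_v).
$$
The function $\phi$ has finite support by the second finiteness fact above. By Lemma 5.1, the right side of (5.1) is therefore $\sum_\delta\tau(G_\delta)\phi(\delta)$.

For $\delta\in\Gamma_G(p)$, the families $w_v(\delta)$ and $\vartheta(\tilde\delta_v)$ satisfy the product formula, by Weil's reciprocity law and Proposition 2.1(3). Hence $\phi(\delta)=J_{\tilde G}(\delta,f)$, which proves (5.1). ∎

## 6 Equi-singular transfer: the proof

In this section $F$ is any local field of characteristic zero.

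### 6.1 Integration over characteristic polynomials

**Lemma 6.1.** *If $\gamma$ is equi-singular and corresponds to $\delta$, then $R(c(\gamma))\,D^H(\gamma)=4^t\,D^G(\delta)$, where $t=m_++m_-$.*

*Proof.* The discriminant $D^L(x)$ is the product of the non-zero numbers $1-\alpha(x)$, with $\alpha$ running over the roots.

The roots $a_j^{\pm1}a_k^{\pm1}$ with $j\ne k$ on the same side of $n'$ occur in both groups. Those with $j\le n'<k$ occur only in $G$, and they contribute $(b_j-b_k)^2\ne0$.

The pair of long roots $a_j^{\pm2}$ of $G$ gives $(2-b_j)(2+b_j)$. The matching pair of short roots of $H$ gives $2-b_j$ if $j\le n'$, and $2+b_j$ otherwise. If $b_j\neq\pm2$, the quotient is the factor of $R$ indexed by $j$. For the $t$ remaining indices both pairs are omitted, while the factor of $R$ equals $4$. ∎

Give each maximal torus of $G$ or $H$ the measure $|\bigwedge_jda_j/a_j|$, with the absolute value extended to $\bar F$. These measures match as required in (2.4). Let $dp$ be the coordinate measure on $\mathcal A_n(F)=F^n$.

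**Lemma 6.2.** *For $h\in C_c^\infty(G(F))$, respectively $h\in C_c^\infty(H(F))$,*
$$
\int_{G(F)}h(x)\,dx=\int\sum_{\chi(\delta)=p}J_G(\delta,h)\,dp,\qquad
\int_{H(F)}|R(c(x))|^{1/2}h(x)\,dx=\int\sum_{\chi(\eta)=p}J_H(\eta,h)\,dp .
$$
*The integrals on the right are over regular $p$, and the sums are over conjugacy classes.*

*Proof.* The conjugacy classes with regular invariant form a manifold locally isomorphic to the maximal tori, and $\chi$ is a local isomorphism from it to $\mathcal A_n(F)$. By Weyl's integration formula, $\int_{L(F)}h$ is the integral of $|D^L|^{1/2}J_L(\cdot,h)$ over this manifold.

For both groups, the Jacobian of $\chi$ on a torus has absolute value
$$
\Big|\prod_j(a_j-a_j^{-1})\prod_{j<k}(b_j-b_k)\Big|=|D^G|^{1/2}=|R|^{1/2}\,|D^H|^{1/2}.
$$
Both formulas follow by a change of variable. ∎

### 6.2 A limit formula

Fix $p\in\mathcal A_n(F)$, factored as in (2.1), and put $r=\prod_ir_i$. Consider the Laurent polynomials
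$$
\ell(z)=(z-z^{-1})\,r(z+z^{-1}),\qquad\dot\ell(z)=z\,\frac{d\ell}{dz}.
$$
The zeros of $\ell$ are simple, and they include $\pm1$. We have $\ell(z^{-1})=-\ell(z)$ and $\dot\ell(z^{-1})=\dot\ell(z)$. For $x\in L$, the adjoint of $\hat x$ is $\hat x^{-1}$. Hence $\ell(\hat x)$ and $\ell(\hat x)\dot\ell(\hat x)$ lie in $\mathfrak l$. Define the phase
$$
\Phi(x)=\tfrac12\operatorname{tr}\big(\ell(\hat x)^2\big)=\sum_{j=1}^n(b_j^2-4)\,r(b_j)^2 .
$$
It is the same function of $\chi(x)$ for $G$ and for $H$.

Choose an open neighbourhood $\Omega$ of $p$ in $\mathcal A_n(F)$ with two properties:

- the polynomial function $\prod_j\dot\ell(a_j)$ does not vanish on $\Omega$;
- $p$ is the only element of $\Omega$ all of whose roots are roots of $(T^2-4)r$.

The first can be arranged because the zeros of $\ell$ are simple. The second excludes finitely many points.

Let $\eta\in L(F)$ be semisimple with $\chi(\eta)=p$, and equi-singular if $L=H$. Let $d=\dim\mathfrak l_\eta$, and let $\nu$ be the determinant of the map $X\mapsto\dot\ell(\hat\eta)X$ on $\mathfrak l_\eta$.

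We claim that $d$ and $\nu$ depend only on $p$, and not on $L$ or $\eta$. In (2.2), the first two factors have dimensions $m_\pm(2m_\pm+1)$ for both groups, and the map acts on their Lie algebras by the scalars $\dot\ell(\pm1)$. The Lie algebra of the $i$-th unitary factor is an $E_i$-space of dimension $m_i^2$, on which the map acts by the scalar $\dot\ell(z)\in E_i$. This proves the claim. All these scalars are non-zero, so $\nu\ne0$.

**Proposition 6.3.** *Let $h\in C_c^\infty(L(F))$ be supported in $\chi^{-1}(\Omega)$. If $L=H$, assume also that $R(c(x))\neq0$ on the support of $h$. Then*
$$
\lim_{|\lambda|\to\infty}|\lambda|^d\int_{L(F)}h(x)\,\psi(\lambda^2\Phi(x))\,dx=|\nu|^{-1}\sum_\eta w(\eta)\,|D^L(\eta)|^{1/2}J_L(\eta,h).
$$
*Here $\eta$ runs over the semisimple classes of $L(F)$ above $p$, and the centralizers carry self-dual measures.*

*Proof.* We first find the critical points of $\Phi$ in $\chi^{-1}(\Omega)$. For $X\in\mathfrak l$,
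$$
\frac{d}{ds}\Big|_{s=0}\Phi(x\exp sX)=\operatorname{tr}\big(\ell(\hat x)\,\dot\ell(\hat x)\,X\big).
$$
The trace form is non-degenerate on $\mathfrak l$, and $\dot\ell(\hat x)$ is invertible by the first property of $\Omega$. So $x$ is critical if and only if $\ell(\hat x)=0$. Since the zeros of $\ell$ are simple, the second property of $\Omega$ shows that this holds exactly when $x$ is semisimple and $\chi(x)=p$.

Both sides of the formula are linear in $h$. By a partition of unity, it is enough to treat the following two cases.

*Case 1: the support of $h$ contains no critical point.* The right side is then zero. Since $\Phi$ is a submersion near the support of $h$, the push-forward of $h\,dx$ to $F$ has a smooth, compactly supported density. The integral is the Fourier transform of this density at $\lambda^2$, so it decreases faster than any power of $|\lambda|$.

*Case 2: $h$ is supported in a small neighbourhood of a critical point $\eta$.* Let $\mathcal S\subset L(F)$ be a small submanifold through $1$ that maps isomorphically onto an open subset of $L_\eta(F)\backslash L(F)$, and give it the quotient measure $ds$. Let $\mathcal M$ be a small neighbourhood of $\eta$ in $L_\eta(F)$.

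The operator $1-\operatorname{Ad}\eta$ is invertible on $\mathfrak l/\mathfrak l_\eta$. So $(s,m)\mapsto x=s^{-1}ms$ identifies $\mathcal S\times\mathcal M$ with a neighbourhood of $\eta$, which we may assume contains the support of $h$. In these coordinates
$$
dx=|\det(1-\operatorname{Ad}m\mid\mathfrak l/\mathfrak l_\eta)|\,ds\,dm .
$$

Next, the map $m\mapsto X=\ell(\hat m)$ sends $L_\eta$ to $\mathfrak l_\eta$ and $\eta$ to $0$. Its differential at $\eta$ is multiplication by $\dot\ell(\hat\eta)$, which has determinant $\nu\neq0$. We may thus use $X$ as a coordinate on $\mathcal M$. In this coordinate the phase is exactly quadratic:
$$
\Phi(s^{-1}ms)=\tfrac12\operatorname{tr}(X^2).
$$
Integrating over $s$ first, we find
$$
\int_{L(F)}h(x)\,\psi(\lambda^2\Phi(x))\,dx=\int_{\mathfrak l_\eta(F)}g(X)\,\psi\big(\tfrac12\lambda^2\operatorname{tr}(X^2)\big)\,dX,
$$
where $g$ is smooth and compactly supported, and
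$$
g(0)=|\nu|^{-1}\,|D^L(\eta)|\int_{\mathcal S}h(s^{-1}\eta s)\,ds .
$$
The critical points in the chart are those with $X=0$, namely the $s^{-1}\eta s$. So only the class of $\eta$ contributes to the right side of the formula. As $L_\eta$ is the full centralizer of $\eta$, we also have $g(0)=|\nu|^{-1}|D^L(\eta)|^{1/2}J_L(\eta,h)$. The result now follows from (3.1). ∎

### 6.3 Proof of Theorem 4.2

Since $p'$ and $p''$ are coprime, the multiplication map $\mathcal A_{n'}(F)\times\mathcal A_{n''}(F)\to\mathcal A_n(F)$ is a local isomorphism at $c$. Choose an open neighbourhood $U$ of $c$ on which $R\ne0$, and which is mapped isomorphically onto an open subset of $\Omega$. For $x\in G(F)$ with $\chi(x)$ in this subset, let $c(x)\in U$ be the preimage of $\chi(x)$.

Choose $\varphi\in C_c^\infty(U)$ with $\varphi(c)=1$, and put
$$
h_G(x)=\varphi(c(x))\,\Delta(c(x),\tilde x)\,f(\tilde x),\qquad
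h_H(x)=\varphi(c(x))\,|R(c(x))|^{1/2}f^H(x),
$$
both extended by zero. By Proposition 4.1, $h_G$ does not depend on the lift $\tilde x$ and belongs to $C_c^\infty(G(F))$. Since $R\ne0$ on $U$, we also have $h_H\in C_c^\infty(H(F))$.

We claim that for every $\lambda\in F$,
$$
\int_{G(F)}h_G(x)\,\psi(\lambda^2\Phi(x))\,dx=\int_{H(F)}h_H(x)\,\psi(\lambda^2\Phi(x))\,dx.\tag{6.1}
$$
Lemma 6.2 turns each side into an integral over the pairs $c_1\in U$ whose product $p_1$ is regular. Apart from the common factor $\varphi\cdot\psi(\lambda^2\Phi)$, the two integrands are
$$
\sum_{\delta\in\Gamma_G(p_1)}\Delta(c_1,\tilde\delta)\,J_{\tilde G}(\tilde\delta,f)\qquad\text{and}\qquad\sum_{\eta\in\Gamma_H(c_1)}J_H(\eta,f^H).
$$
By Lemma 2.2, $c_1$ is the invariant of a $G$-regular element of $H(F)$. The two sums are therefore equal, by Proposition 4.1 and the definition (2.4) of transfer. This proves (6.1).

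Multiply (6.1) by $|\nu|\,|\lambda|^d$ and let $|\lambda|\to\infty$. Proposition 6.3 gives
$$
\sum_{\delta\in\Gamma_G(p)}|D^G(\delta)|^{1/2}\,w(\delta)\,\Delta(c,\tilde\delta)\,J_{\tilde G}(\tilde\delta,f)=\sum_{\eta\in\Gamma_H(c)}|R(c)D^H(\eta)|^{1/2}\,w(\eta)\,J_H(\eta,f^H).
$$
The number $D^G(\delta)$ depends only on $p$, and $|R(c)D^H(\eta)|^{1/2}=|2|^t|D^G(\delta)|^{1/2}$ by Lemma 6.1. Dividing by $|D^G(\delta)|^{1/2}$ proves Theorem 4.2, and with it Theorem 5.2. ∎
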